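\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\K}{K}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[One regular fibre and simultaneous nonvanishing]{One Regular Fibre and Simultaneous Nonvanishing for $\GL_3\times\GL_1$ and $\GL_3\times\GL_2$ $L$-functions}
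\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67, 11F72; Secondary 11F66, 11F70}

\begin{abstract}
Let $\chi$ be a unitary Hecke character and $\sigma$ a unitary cuspidal representation of $\GL(2)$ over a number field. We give a short proof of the theorem of Michel, Ramakrishnan and Yang that $L(1/2,\pi\times\chi)L(1/2,\pi\times\sigma)\neq0$ for infinitely many cuspidal representations $\pi$ of $\PGL(3)$. The test function in the relative trace formula is moved away from the identity, onto one regular fibre of the double coset invariant. The whole geometric side then becomes a single absolutely convergent integral over the idele class group, and dominated convergence shows that it is non-zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harish-Chandra's notion of a cusp form makes sense on a $p$-adic group as well as on an arithmetic quotient, and Poincar\'e series carry the first kind to the second. This gives a classical way to construct cuspidal representations with a non-zero period: start from a function which is cuspidal at one place, and shrink its support elsewhere until only one term is left. To make two periods non-zero on the \emph{same} representation, one uses Jacquet's relative trace formula. Given a test function $f$ on a group $G$, the kernel $\sum_\gamma f(g_1^{-1}\gamma g_2)$ is integrated over two subgroups, against fixed weights. If the resulting number $J(f)$ is non-zero, then some representation carries both periods.

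Michel, Ramakrishnan and Yang \cite{MRY} apply this to $G=\PGL_3$ and the periods which represent $L(1/2,\pi\times\chi)$ and $L(1/2,\pi\times\sigma)$. They introduce two complex parameters and divide $J(f)$ according to three Bruhat cells. The cell of the identity gives a main term, which is computed place by place. The other two are treated through a case analysis of valuations, which is needed for their convergence and for their vanishing at large level. The formula is then continued to the central point, and the old forms are removed.

The observation of this note is that most of this work disappears if one stays away from the identity. The function
\[
\inv(g)=-g_{33}\,(g^{-1})_{32}
\]
is constant on the relevant double cosets. Its fibre over $0$, which contains the identity, is singular and reducible. Every other fibre is simply a product $\mathbb{G}_a^2\times\mathbb{G}_a\times\GL_2$. We choose $f$ so that its support meets just one rational fibre, a non-zero one, and so that $f$ is a product of three functions on that fibre. One unfolding then gives the exact formula
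\[
J(f)=\int_{F^\times\backslash\A^\times}\Big(\sum_{x\in F}\Psi(ax)\Big)\,\phi'\begin{pmatrix}a&\\&1\end{pmatrix}\chi(a)|a|^{1/2}\,d^\times a,
\]
where $\phi'$ is a cusp form in $\widetilde\sigma$ and $\Psi\in C_c^\infty(\A)$. As the Archimedean support of $\Psi$ shrinks, only $x=0$ survives, and $J(f)$ tends to a non-zero multiple of $L(1,\widetilde\sigma\times\chi)$. The trace formula is used only at the central point. There is no auxiliary level, and nothing has to be computed at the places where $\chi$ or $\sigma$ ramifies. We obtain infinitely many $\pi$ by moving the place at which $f$ is cuspidal.

We close with a word on what is borrowed. The theorem, the pair of periods, the use of a supercuspidal place and the role of the $L$-value at $1$ all come from \cite{MRY}; a prototype on $\GL(2)$ is \cite{RR}. Isolating one term by a support condition is a standard device in globalization arguments; see for instance \cite{PSP,FMW}. Our cuspidal function is the affine generic character of Gross and Reeder \cite{GR}, whose use in the trace formula is described in \cite[\S7]{Gr}. Simultaneous nonvanishing for other products of $L$-functions on $\GL(n)$ has been obtained by Tsuzuki \cite{Ts}, Jana and Nunes \cite{JN} and Yang \cite{Y}.

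\section{The Main Result}

Let $F$ be a number field and $\A$ its ring of adeles.

\begin{thmx}[{\cite[Theorem A]{MRY}}]\label{main}
For every unitary character $\chi$ of $F^\times\backslash\A^\times$ and every unitary cuspidal automorphic representation $\sigma$ of $\GL_2(\A)$, infinitely many unitary cuspidal automorphic representations $\pi$ of $\PGL_3(\A)$ satisfy
\begin{equation}\label{nonvan}
L(1/2,\pi\times\chi)\,L(1/2,\pi\times\sigma)\neq0.
\end{equation}
\end{thmx}

\begin{remark}\label{precise}
Let $S$ consist of the Archimedean places and the finite places at which $F/\mathbb{Q}$, $\chi$ or $\sigma$ ramifies. For \emph{every} place $w\notin S$ we shall find a $\pi$ satisfying \eqref{nonvan} which is supercuspidal at $w$ and unramified outside $S\cup\{w\}$. This family differs from that of \cite{MRY}, where the supercuspidal component is fixed and an Iwahori level grows. We make no claim about $\pi_v$ for $v\in S$.
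\end{remark}

\begin{remark}
Our $L$-functions include their Archimedean factors, but \eqref{nonvan} is unaffected if these are omitted. Indeed, by \cite[Theorem 1]{BB} the exponents of $\pi_v$ and $\sigma_v$ are at most $5/14$ and $7/64$ in absolute value, at every place. Since $5/14+7/64<1/2$, no local factor has a pole at $1/2$.
\end{remark}

\subsection{Notation and Background}

\subsubsection{Fields and Measures}
We write $\cO_F$ and $\cO_v$ for the global and local rings of integers, and put $F_\infty=\prod_{v\mid\infty}F_v$ and $F_S=\prod_{v\in S}F_v$. Let $\psi=\prod_v\psi_v$ be the standard character of $F\backslash\A$; for $v\notin S$ the conductor of $\psi_v$ is $\cO_v$. For an algebraic group $X$ put $[X]=X(F)\backslash X(\A)$. Adelic Haar measures are products of local ones giving $X(\cO_v)$ volume $1$. Right translation is denoted by $\rho$.

\subsubsection{Groups}
Let $G=\PGL_3$, and embed $H=\GL_2$ in $G$ by $h\mapsto\diag(h,1)$. Put
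\[
u(b,c)=\begin{pmatrix}1&&b\\&1&c\\&&1\end{pmatrix},\qquad
n(x,t)=\begin{pmatrix}1&&\\&1&\\x&t&1\end{pmatrix},\qquad
d(a)=\begin{pmatrix}a&\\&1\end{pmatrix}\in H.
\]
Let $U$ be the group of all $u(b,c)$, and set $\psi(u(b,c))=\psi(c)$. Fix a height function on $G(\A)$, and let $\|g\|$ be its infimum on $G(F)g$. The cuspidal subspace $L^2_0$ of $L^2([G])$ is a Hilbert sum of irreducible representations $\pi$.

\subsubsection{Classical Results}\label{classical}
We use the following three groups of facts, together with the theorem of Dixmier and Malliavin \cite{DM} that every test function is a finite sum of convolutions of two test functions.

\medskip\noindent
(C1) \emph{Hecke integrals} \cite{JL}. Realize $\widetilde\sigma$ on the complex conjugates of the forms in $\sigma$. A smooth vector $\phi\in\widetilde\sigma$ is bounded, and $\phi(d(a)h)\ll_A\min(|a|,|a|^{-1})^A$ for every $A>0$, locally uniformly in $h$. So
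\[
Z(s,\phi)=\int_{F^\times\backslash\A^\times}\phi(d(a))\chi(a)|a|^{s-1/2}\,d^\times a
\]
is entire. If the $\psi$-Whittaker function of $\phi$ is $\prod_vW_v$ and $\operatorname{Re}s$ is large, then
\[
Z(s,\phi)=\prod_v\int_{F_v^\times}W_v(d(a))\chi_v(a)|a|_v^{s-1/2}\,d^\times a.
\]
For $v\notin S$ take $W_v$ spherical with $W_v(1)=1$. Then $W_v(d(a))=0$ for $a\notin\cO_v$, and the local integral is $L_v(s,\widetilde\sigma\times\chi)$, which has no pole at $s=1$. For $v\in S$ one can choose $W_v$ so that the local integral is $L_v(s,\widetilde\sigma\times\chi)$ times an entire function which is non-zero at $1$. \emph{We fix this $\phi$ from now on.} Since $L(1,\widetilde\sigma\times\chi)\ne0$ by \cite{JS}, we have
\begin{equation}\label{edge}
Z(1,\phi)\neq0.
\end{equation}

\medskip\noindent
(C2) \emph{Rankin--Selberg integrals} \cite{JPSS1,JPSS2,J}. For a smooth vector $\varphi$ in an irreducible $\pi\subset L^2_0$, put
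\begin{align*}
\cP_1(\varphi)&=\int_{F^\times\backslash\A^\times}\int_{[U]}\varphi(u\,d(a))\,\overline{\psi(u)}\,\chi(a)|a|^{-1/2}\,du\,d^\times a,\\
\cP_2(\varphi)&=\int_{[H]}\varphi(h)\overline{\phi(h)}\,dh.
\end{align*}
These are the values at $s=1/2$ of entire multiples of $L(s,\pi\times\chi)$ and $L(s,\pi\times\sigma)$ respectively. Hence \eqref{nonvan} holds if neither $\cP_1$ nor $\cP_2$ vanishes identically on $\pi$.

\medskip\noindent
(C3) \emph{Rapid decay} \cite[\S I.2]{MW}, \cite[Appendix A]{BP}. For $f\in C_c^\infty(G(\A))$ and $A>0$,
\[
|\rho(f)\varphi(g)|\ll_{f,A}\|\varphi\|_{L^2}\,\|g\|^{-A}\qquad(\varphi\in L^2_0,\ g\in G(\A)).
\]
For large $A$, both integrals in (C2) converge absolutely with $\|\cdot\|^{-A}$ in place of $\varphi$. (The criterion of \cite{BP} is that the quotient of $G$ by the subgroup be quasi-affine. This holds because $H$ is reductive and $\{u\,d(a)\}$ is the stabilizer of $e_1\otimes e_2\otimes e_2$ in $\mathrm{Std}^{\otimes3}\otimes\det^{-1}$.)

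\section{The Test Function and the Two Sides of the Trace Formula}

Fix a place $w\notin S$. Let $\p$ be the maximal ideal of $\cO_w$ and $\varpi$ a generator of $\p$. As the class number is finite, we can fix $t_0\in\cO_F\setminus\{0\}$ which lies in $\p^2$ and is a unit at every finite place other than $w$.

\subsection{Basic Data}

\subsubsection{The Invariant}
The expression $\inv(g)=-g_{33}(g^{-1})_{32}$ is unchanged when $g$ is multiplied by a scalar, so it defines a function on $G$.

\begin{lemma}\label{coord}
Let $R$ be one of $F$, $F_v$, $\cO_v$.
\begin{enumerate}
\item The function $\inv:G(R)\to R$ is invariant on the left under $U(R)$ and $d(R^\times)$, and on the right under $H(R)$. Moreover $\inv(n(x,t))=t$.
\item The map $(u,x,t,h)\mapsto u\,n(x,t)\,h$ is a bijection from $U(R)\times R^2\times H(R)$ onto $\{g\in G(R):g_{33}\in R^\times\}$. This set contains every $g\in G(R)$ with $\inv(g)\in R^\times$.
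\end{enumerate}
\end{lemma}

\begin{proof}
Left multiplication by $u(b,c)$ or $d(a)$ changes neither the third row of $g$ nor the second column of $g^{-1}$. Right multiplication by $h$ changes neither the third column of $g$ nor the third row of $g^{-1}$. Together with $n(x,t)^{-1}=n(-x,-t)$, this gives (1).

For (2), scale $g$ so that $g_{33}=1$. Its third column determines the unique $u$ for which $u^{-1}g$ has the block form $\left(\begin{smallmatrix}h&0\\r&1\end{smallmatrix}\right)$, and then $(x,t)=rh^{-1}$. The last assertion holds because $g_{33}$ divides $\inv(g)$.
\end{proof}

\subsubsection{The Cuspidal Place}
Let $I^+\subset\GL_3(\cO_w)$ be the group of matrices which are upper triangular unipotent modulo $\p$. Put $D=\diag(\varpi^2,\varpi,1)$ and
\[
I=D^{-1}I^+D=\begin{pmatrix}1+\p&\p^{-1}&\p^{-2}\\ \p^2&1+\p&\p^{-1}\\ \p^3&\p^2&1+\p\end{pmatrix},\qquad
\lambda(k)=\psi_w(k_{12}+k_{23}+\varpi^{-4}k_{31}).
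\]
Under multiplication in $I$, each of $k_{12}$, $k_{23}$ and $\varpi^{-4}k_{31}$ is additive modulo $\cO_w$. So $\lambda$ is a character of $I$. It is trivial on the scalars in $I$, and we regard $I$ and $\lambda$ as a compact open subgroup of $G(F_w)$ and a character of it.

\begin{lemma}\label{cusp}
Let $V$ be the unipotent radical of a standard maximal parabolic subgroup of $G$. If a function $\xi$ on $G(F_w)$ satisfies $\xi(vgk)=\lambda(k)\xi(g)$ for all $v\in V(F_w)$, $g\in G(F_w)$ and $k\in I$, then $\xi=0$.
\end{lemma}

\begin{proof}
Let $B$ be the upper triangular subgroup. The Iwasawa decomposition and the Bruhat decomposition modulo $\p$ give $G(F_w)=\bigcup_\omega B(F_w)\,\omega I^+$, where $\omega$ runs over the permutation matrices. Since $D$ is diagonal, the same holds with $I$ in place of $I^+$. So it suffices to show $\xi(g)=0$ for $g\in B(F_w)\omega$.

For such $g$ the group $g^{-1}Vg=\omega^{-1}V\omega$ is generated by the root subgroups in the positions $(i,j)$ with $i\in E$ and $j\notin E$, for some non-empty proper subset $E$ of $\{1,2,3\}$. One of $(1,2)$, $(2,3)$, $(3,1)$ is such a position. Hence some $k\in I\cap g^{-1}V(F_w)g$ has $\lambda(k)\neq1$, and $\xi(g)=\xi(gk)=\lambda(k)\xi(g)$.
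\end{proof}

\subsubsection{The Cusp Form on $\GL(2)$}
Let $\kappa_w$ be the restriction of $\overline\lambda\,\mathbf 1_I$ to $H(F_w)$, and put $\kappa_v=\mathbf 1_{H(\cO_v)}$ for $v\notin S\cup\{w\}$.

\begin{lemma}\label{vector}
There is $\kappa_S\in C_c^\infty(H(F_S))$ such that, with $\kappa=\kappa_S\prod_{v\notin S}\kappa_v$, the form $\phi'=\rho(\kappa)\phi$ satisfies $Z(1,\phi')\neq0$.
\end{lemma}

\begin{proof}
The group $I\cap H(F_w)$ is the disjoint union of the cosets $\left(\begin{smallmatrix}1&b\\&1\end{smallmatrix}\right)(I\cap H(\cO_w))$ for $b\in\p^{-1}/\cO_w$, and $\lambda=\psi_w(b)$ on such a coset. As $W_w$ is spherical, $\rho(\kappa_w)W_w(d(a))$ is a positive constant times
\[
W_w(d(a))\sum_{b\in\p^{-1}/\cO_w}\psi_w\big((a-1)b\big)=|\cO_w/\p|\cdot\mathbf 1_{1+\p}(a).
\]
Its local Hecke integral is therefore a constant $c>0$. Writing $\phi_1=\rho(\kappa_w)\phi$, we get
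\[
Z(s,\phi_1)=c\,L_w(s,\widetilde\sigma\times\chi)^{-1}Z(s,\phi),
\]
first for large $\operatorname{Re}s$ and then for all $s$. By \eqref{edge}, $Z(1,\phi_1)\ne0$. Now
\[
Z(1,\phi')=\int_{H(F_S)}\kappa_S(h)\,Z(1,\rho(h)\phi_1)\,dh,
\]
and $h\mapsto Z(1,\rho(h)\phi_1)$ is continuous by (C1). So any $\kappa_S\ge0$ of integral $1$ supported close enough to the identity will do.
\end{proof}

\subsection{Choice of the Test Function}\label{test}
Let $\mathcal B\subset F_\infty$ be a closed ball about $0$ containing no other point of the lattice $\cO_F$, and put $C=\mathcal B\times\prod_{v<\infty}\cO_v$. Thus $C\subset\A$ is compact and $C\cap F=\{0\}$. Fix a smooth function $\eta:F_\infty\to[0,1]$ supported in $\mathcal B$ with $\eta(0)=1$, and let $0<\eps\le1$.

We define $f=f_S\prod_{v\notin S}f_v\in C_c^\infty(G(\A))$, together with functions $\alpha$ on $U(\A)$ and $\Psi$ on $\A$ which factor in the same way, so that
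\begin{equation}\label{product}
f\big(u\,n(x,t_0)\,h\big)=\alpha(u)\,\Psi(x)\,\kappa(h)\qquad(u\in U(\A),\ x\in\A,\ h\in H(\A)).
\end{equation}

\begin{itemize}
\item For $v\notin S\cup\{w\}$, let $f_v$, $\alpha_v$, $\Psi_v$ be the characteristic functions of $G(\cO_v)$, $U(\cO_v)$, $\cO_v$. Since $t_0\in\cO_v^\times$, the local form of \eqref{product} follows from Lemma \ref{coord}, applied to $\cO_v$ and to $F_v$.

\item At $w$, let $f_w=\overline\lambda\,\mathbf 1_I$, let $\alpha_w$ be its restriction to $U(F_w)$, and let $\Psi_w(x)=f_w(n(x,0))$. If $u\,n(x,t)\,h\in I$, then its third column shows that $u\in I$, and the upper left block of $n(x,t)h$ then shows that $h\in I$. So the product lies in $I$ exactly when all three factors do. As $n(0,t_0)\in\ker\lambda$, the local form of \eqref{product} follows.

\item At the places of $S$, let $\Psi_S(x)=\eta(x_\infty/\eps)\prod_{v\in S,\,v<\infty}\mathbf 1_{\cO_v}(x_v)$. Choose $\alpha_S\in C_c^\infty(U(F_S))$ so that
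\begin{equation}\label{alpha}
\int_{U(\A)}\alpha(u)\psi(u)\,du=1.
\end{equation}
This is possible because, for each $v\notin S$, the function $\alpha_v\psi_v$ is the characteristic function of a compact open subgroup. On the open set parametrized in Lemma \ref{coord}(2) put
\[
f_S\big(u\,n(x,t)\,h\big)=\alpha_S(u)\,\Psi_S(x)\,\Psi_S(t-t_0)\,\kappa_S(h),
\]
and extend this smooth compactly supported function by zero to $G(F_S)$.
\end{itemize}

Only $f$ and $\Psi$ depend on $\eps$. We have $\Psi(0)=1$ and $|\Psi|\le\mathbf 1_C$. On the support of $f$, the adele $\inv(g)-t_0$ is integral at every finite place and has Archimedean part in $\mathcal B$. That is,
\begin{equation}\label{support}
f(g)\neq0\quad\Longrightarrow\quad\inv(g)\in t_0+C.
\end{equation}

\subsection{The Relative Trace Formula}
Put $\K(g_1,g_2)=\sum_{\gamma\in G(F)}f(g_1^{-1}\gamma g_2)$ and
\begin{equation}\label{J}
J(f)=\int_{F^\times\backslash\A^\times}\int_{[U]}\int_{[H]}\K(u\,d(a),h)\,\overline{\psi(u)}\,\phi(h)\,\chi(a)|a|^{-1/2}\,dh\,du\,d^\times a.
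\end{equation}

\subsection{The Spectral Side}

\begin{prop}\label{spectral}
The integral \eqref{J} converges absolutely. If $J(f)\ne0$, then some irreducible $\pi\subset L^2_0$ satisfies \eqref{nonvan}, is supercuspidal at $w$, and is unramified outside $S\cup\{w\}$.
\end{prop}

\begin{proof}
Let $f^S=\prod_{v\notin S}f_v$ and $\mathcal H=C_c^\infty(G(F_S))\otimes f^S$. For $e\in\mathcal H$, every function in $\rho(e)L^2([G])$ is smooth and transforms by $\lambda$ under $I$. Its constant terms vanish by Lemma \ref{cusp}. Hence $\rho(e)$ maps $L^2([G])$ into $L^2_0$.

Write $e^*(g)=\overline{e(g^{-1})}$. The function $f^S$ is a positive multiple of a self-adjoint idempotent. So $\mathcal H$ is stable under $*$, and by Dixmier--Malliavin $f$ is a finite sum $\sum_je_j*(e_j')^*$ with $e_j,e'_j\in\mathcal H$. Let $\mathfrak B$ be an orthonormal basis of $L^2_0$, each member of which lies in an irreducible $\pi$. Since $\rho(e'_j)^*$ has image in $L^2_0$,
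\begin{equation}\label{kernel}
\K(g_1,g_2)=\sum_j\sum_{\varphi\in\mathfrak B}\rho(e_j)\varphi(g_1)\,\overline{\rho(e'_j)\varphi(g_2)}
\end{equation}
for each $g_1$, as an identity of $L^2$-functions of $g_2$. For $e\in\mathcal H$, the sum $\sum_{\varphi\in\mathfrak B}|\rho(e)\varphi(g)|^2$ is the squared norm of the linear form $\varphi\mapsto\rho(e)\varphi(g)$ on $L^2_0$, so it is $O(\|g\|^{-2A})$ by (C3). By Cauchy--Schwarz, the series \eqref{kernel} converges uniformly in $g_2$, the identity holds pointwise, and the sum of the absolute values of its terms is $O(\|g_1\|^{-A}\|g_2\|^{-A})$. By (C3) again, \eqref{J} converges absolutely and
\[
J(f)=\sum_j\sum_{\varphi\in\mathfrak B}\cP_1\big(\rho(e_j)\varphi\big)\,\overline{\cP_2\big(\rho(e'_j)\varphi\big)}.
\]

Suppose that one term is non-zero, and let $\pi$ contain the corresponding $\varphi$. Then \eqref{nonvan} holds by (C2). The vector $\rho(e_j)\varphi$ is non-zero, so $\pi$ is unramified outside $S\cup\{w\}$ and $\pi_w$ contains a vector $y\neq0$ on which $I$ acts by $\lambda$. Let $\ell$ be a $V(F_w)$-invariant linear form on the smooth representation $\pi_w$, with $V$ as in Lemma \ref{cusp}. That lemma gives $\ell(\pi_w(g)y)=0$ for all $g$, so $\ell=0$ by irreducibility. Thus the proper Jacquet modules of $\pi_w$ vanish, and $\pi_w$ is supercuspidal.
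\end{proof}

\subsection{The Geometric Side}
Suppose that $\gamma\in G(F)$ contributes to $\K(u\,d(a),h)$. By Lemma \ref{coord}(1) and \eqref{support}, $\inv(\gamma)-t_0$ lies in $C\cap F=\{0\}$. Since $t_0\neq0$, Lemma \ref{coord}(2) lists all such $\gamma$, each exactly once:
\begin{equation}\label{geometric}
\K(u\,d(a),h)=\sum_{x\in F}\ \sum_{\nu\in U(F)}\ \sum_{\delta\in H(F)}f\big(d(a)^{-1}u^{-1}\nu\,n(x,t_0)\,\delta h\big).
\end{equation}

\section{The Orbital Integral of the Regular Fibre}

\begin{prop}\label{formula}
With $\phi'$ as in Lemma \ref{vector},
\begin{equation}\label{exact}
J(f)=\int_{F^\times\backslash\A^\times}\Big(\sum_{x\in F}\Psi(ax)\Big)\,\phi'(d(a))\,\chi(a)|a|^{1/2}\,d^\times a.
\end{equation}
\end{prop}

\begin{proof}
Fix $a$ and insert \eqref{geometric} in the two inner integrals of \eqref{J}. Unfolding the sums over $\nu$ and $\delta$, and replacing $u$ by $u^{-1}$, we obtain
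\[
\sum_{x\in F}\int_{U(\A)}\int_{H(\A)}f\big(d(a)^{-1}u\,n(x,t_0)\,h\big)\,\psi(u)\,\phi(h)\,dh\,du.
\]
Now
\[
d(a)^{-1}u(b,c)\,n(x,t_0)\,h=u(a^{-1}b,c)\;n(ax,t_0)\;d(a)^{-1}h.
\]
Substitute $b\mapsto ab$ and $h\mapsto d(a)h$. By \eqref{product} and \eqref{alpha} the expression becomes
\[
|a|\sum_{x\in F}\Psi(ax)\int_{H(\A)}\kappa(h)\phi(d(a)h)\,dh=|a|\sum_{x\in F}\Psi(ax)\,\phi'(d(a)).
\]
The unfolding is justified by the same computation with absolute values, since $\alpha$, $\Psi$ and $\kappa$ have compact support. Multiplying by $\chi(a)|a|^{-1/2}$ and integrating gives \eqref{exact}.
\end{proof}

\begin{cor}\label{limit}
As $\eps\to0$, $J(f)$ tends to $Z(1,\phi')$, which is non-zero.
\end{cor}

\begin{proof}
Uniformly in $\eps$,
\[
\sum_{x\in F}|\Psi(ax)|\le\#\{x\in F:ax\in C\}\ll1+|a|^{-1}.
\]
To see the last bound, recall that the idele classes of norm one form a compact group. After enlarging $C$, we may therefore assume that $a$ is a positive real number placed diagonally in $F_\infty$. We are then counting the points of a fixed lattice in a ball of volume $O(|a|^{-1})$.

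The form $\phi'$ does not depend on $\eps$, and $\phi'(d(a))$ decays rapidly by (C1). So the integrand of \eqref{exact} has an integrable majorant independent of $\eps$. For fixed $a$, only the finitely many $x$ with $ax\in C$ occur. Those with $x\ne0$ have $(ax)_\infty\neq0$, so $\Psi(ax)=0$ once $\eps$ is small. Hence $\sum_x\Psi(ax)\to\Psi(0)=1$, and dominated convergence gives $J(f)\to Z(1,\phi')$. This is non-zero by Lemma \ref{vector}.
\end{proof}

\begin{remark}
The condition $t_0\neq0$ is what makes \eqref{product} true at the unramified places. Over $t_0=0$, an element of $G(\cO_v)$ can have $g_{33}$ arbitrarily small, and its coordinates $u$ and $h$ are then unbounded. Nor can a support condition isolate the identity coset within that fibre, because the elements $d(a)^{-1}n(x,0)d(a)=n(ax,0)$ accumulate at the identity. The cosets of $n(x,0)$ with $x\neq0$ are the terms with $\gamma=0$ and $\beta\ne0$ in the proof of \cite[Lemma 6.1]{MRY}. They are discarded there on grounds of support, and appear to need a further argument. Here they do not occur.
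\end{remark}

\section{End of the Proof of the Main Theorem}

Let $w\notin S$. By Corollary \ref{limit}, the test function of \S\ref{test} has $J(f)\neq0$ when $\eps$ is small. Proposition \ref{spectral} then gives a unitary cuspidal representation $\pi^{(w)}$ of $\PGL_3(\A)$ which satisfies \eqref{nonvan}, is supercuspidal at $w$, and is unramified outside $S\cup\{w\}$. A supercuspidal representation is ramified, so $w$ is the unique place outside $S$ at which $\pi^{(w)}$ ramifies. The representations $\pi^{(w)}$ are therefore pairwise non-isomorphic. This proves Theorem \ref{main}, in the form stated in Remark \ref{precise}. \qed

\end{document}
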